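\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\tail}{{\rm tail}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lh}{lh}

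\begin{document}

\title[The bounding number and the meager ideal]{The bounding number and the meager ideal at an inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that \GCH\ holds, $\kappa$ is a weakly Ramsey cardinal, and $\kappa<\nu\leq\mu$ are cardinals with $\nu$ regular and $\cf(\mu)>\kappa$. We construct a cofinality preserving extension in which $\kappa$ is inaccessible, $\bb_\kappa=\kappa^+$, $\non(\M_\kappa)=\cov(\M_\kappa)=\nu$, and $\dd_\kappa=2^\kappa=\mu$. This gives the consistency of $\bb_\kappa<\non(\M_\kappa)$ at an inaccessible cardinal, answering a question of Brendle, Brooke-Taylor, Friedman and Montoya. It also lowers the hypothesis for Shelah's consistency of $\cov(\M_\kappa)<\dd_\kappa$ from a supercompact cardinal to one compatible with $V=L$.
\end{abstract}

\maketitle

\section{Introduction}

A compact set of irrationals is nowhere dense. This observation yields two of the oldest inequalities between cardinal characteristics of the continuum, $\bb\leq\non(\M)$ and $\cov(\M)\leq\dd$, which go back to Rothberger. After the arrival of forcing, both were seen to be strict in the random real model. Miller~\cite{miller} found a way of separating these cardinals that makes no use of measure. He iterated a forcing that makes the old reals meager, and showed by a compactness argument that the iteration adds no dominating real.

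The same characteristics can be defined at an uncountable regular cardinal $\kappa$. For $f,g\in{}^\kappa\kappa$, write $f\leq^*g$ if $f(\varepsilon)\leq g(\varepsilon)$ for all large enough $\varepsilon<\kappa$. Then $\bb_\kappa$ and $\dd_\kappa$ are the least sizes of an unbounded and of a cofinal family in this order. Their possible values were determined by Cummings and Shelah~\cite{cummingsshelah}. The \emph{meager ideal} $\M_\kappa$ consists of the unions of $\kappa$ many nowhere dense subsets of ${}^\kappa2$.\footnote{The basic open sets are the sets $\{c\in{}^\kappa2\mid s\subseteq c\}$ for $s\in{}^{<\kappa}2$.} The least size of a nonmeager set is $\non(\M_\kappa)$, and the least number of meager sets covering ${}^\kappa2$ is $\cov(\M_\kappa)$. For inaccessible $\kappa$ we still have $\bb_\kappa\leq\non(\M_\kappa)$ and $\cov(\M_\kappa)\leq\dd_\kappa$, but making these inequalities strict has proved difficult.\footnote{When $2^{<\kappa}>\kappa$ the meager ideal degenerates, and the inequalities can be strict for reasons of cardinal arithmetic. See~\cite{brendle}.} No measure algebra is available, and Miller's argument does not pass the stages of small cofinality in an iteration with supports of size less than $\kappa$. Answering a question of Matet, Shelah~\cite{shelah945} obtained $\cov(\M_\kappa)<\dd_\kappa$ from a supercompact cardinal, using his theory of corrected iterations~\cite{shelah1126}. Brendle, Brooke-Taylor, Friedman and Montoya~\cite{bbfm} asked whether $\bb_\kappa<\non(\M_\kappa)$ is consistent for an inaccessible $\kappa$. To the best of our knowledge, this has not been obtained before from any large cardinal hypothesis. Further background on the higher Cicho\'n diagram is in~\cite{klls} and~\cite{bgs}.

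In this article we make both inequalities strict at once. We assume only that $\kappa$ is weakly Ramsey, a notion due to Gitman~\cite{gitman} that is recalled in Section~\ref{sec:ramsey}.

\begin{main}
Assume \GCH. Let $\kappa$ be weakly Ramsey, and let $\kappa<\nu\leq\mu$ be cardinals with $\nu$ regular and $\cf(\mu)>\kappa$. Then some cofinality preserving forcing extension satisfies that $\kappa$ is inaccessible and
$$\bb_\kappa=\kappa^+,\qquad \non(\M_\kappa)=\cov(\M_\kappa)=\nu,\qquad \dd_\kappa=2^\kappa=\mu.$$
\end{main}

\noindent We derive it from Theorems~\ref{th:representation}, \ref{th:algebra} and~\ref{th:generic} in Section~\ref{sec:proof}. Since a weakly Ramsey cardinal is weakly Ramsey in $L$, it has the following consequence.

\begin{corollary}
If a weakly Ramsey cardinal is consistent with \ZFC, then so is an inaccessible cardinal $\kappa$ with $\bb_\kappa<\non(\M_\kappa)=\cov(\M_\kappa)<\dd_\kappa$.
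\end{corollary}

The method comes from Cody and Gitman's proof of Easton's theorem for Ramsey cardinals~\cite{codygitman}, which in turn builds on Levinski~\cite{levinski}. Their forcing at $\kappa$ is too long to fit in a model of size $\kappa$, but any one subset of $\kappa$ needs only a block of $\kappa$ many coordinates. So they force over a small model with length $\kappa^+$, and rearrange blocks of coordinates in such a way that the two sides of an embedding keep the same subsets of $\kappa$. We too never place the long forcing in a small model. Each block of $\kappa$ many coordinates is moved into an iteration of length $\kappa^+$ in the target of an embedding. It is spread out there so that the bounds supplied by the embedding appear before the coordinates that must respect them. Agreement on subsets of $\kappa$ then lets us return to the domain of the embedding for a master condition argument.

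Several other ingredients are borrowed. The basic forcing $\q^\gamma$ below is the one used in~\cite{shelah945}, and the idea of keeping only some of the generics of a larger iteration is from~\cite{shelah1126}. Limits of conditions are used to avoid dominating reals in~\cite{miller} and~\cite{gms}. Choosing stages of an iteration at which a name for an ultrafilter closes off is a technique of D\v zamonja and Shelah~\cite{dzamonjashelah}; see also~\cite{bffm}. Deciding statements by stems alone is in the spirit of Baumgartner and Dordal~\cite{baumgartnerdordal}. What we add is a definition of the final forcing in terms of games bounded below $\kappa$. It makes no reference to an embedding, and this is why the analyses of different blocks fit together.

\section{Weakly Ramsey cardinals}\label{sec:ramsey}

Our terminology follows~\cite{gitman} and~\cite{codygitman}. By $\ZFC^-$ we mean set theory without the powerset axiom, formulated with collection and the well-ordering principle. A \emph{weak $\kappa$-model} is a transitive $M\models\ZFC^-$ of size $\kappa$ with $\kappa\in M$. An elementary embedding $j:M\to N$ with $N$ transitive and critical point $\kappa$ is \emph{$\kappa$-powerset preserving} if $P(\kappa)\cap M=P(\kappa)\cap N$.

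\begin{definition}
A cardinal $\kappa$ is \emph{weakly Ramsey} if for each $A\subseteq\kappa$ there is a $\kappa$-powerset preserving $j:M\to N$ whose domain is a weak $\kappa$-model with $A\in M$.
\end{definition}

\begin{theorem}[\cite{gitman,gitmanwelch}]
Ramsey cardinals are weakly Ramsey. A weakly Ramsey cardinal is weakly compact, and it is weakly Ramsey in $L$.
\end{theorem}

We shall use lifted embeddings only to prove statements about forcing over small models. So the lifts need not exist in the universe where we work, and generic filters over small models may always be taken from an extension in which those models are countable.

\begin{lemma}\label{le:models}
Let $\kappa$ be weakly Ramsey, let $G$ be $V$-generic for a poset $\rr\subseteq V_\kappa$, and let $a\in H_{\kappa^+}^{V[G]}$. Then $V$ has a $\kappa$-powerset preserving $j:M\to N$ with $V_\kappa,\rr\in M\cap N$ such that:
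\begin{itemize}
\item[(1)] $H_{\kappa^+}^{M[G]}=H_{\kappa^+}^{N[G]}$, and $a$ belongs to this set;
\item[(2)] if $G^*\subseteq j(\rr)$ is $N$-generic and $G\subseteq G^*$, then $\dot b_G\mapsto j(\dot b)_{G^*}$ is an elementary embedding $M[G]\to N[G^*]$ extending $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Code $a$ by a subset of $\kappa$, and take a name for it, viewed as a set $\dot B\subseteq\kappa\times\rr$. Choose $j:M\to N$ so that $M$ contains a subset of $\kappa$ coding $\la V_\kappa,\in,\rr,\dot B\ra$. Both models can decode it, and they have the same subsets of $\kappa\times\rr$. Hence $M[G]$ and $N[G]$ have the same subsets of $\kappa$, which gives~(1). Since $j$ fixes each condition of $\rr$, (2) is the usual lifting criterion.
\end{proof}

\section{Forcing preliminaries}\label{sec:forcing}

Assume \GCH\ throughout this section. For general facts on iterated forcing we refer to~\cite{cummings}. Put
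$$\theta_\varepsilon=(|\varepsilon|+\aleph_0)^{++}\qquad\text{and}\qquad\Pi_\alpha=\prod_{\varepsilon<\alpha}\theta_\varepsilon .$$

Fix an inaccessible $\gamma$. A \emph{stem} is an element $s$ of $\bigcup_{\alpha<\gamma}\Pi_\alpha$, and $\lh(s)$ is its length. A condition in $\q^\gamma$ is a pair $(s,h)$ consisting of a stem $s$ and a \emph{side function} $h\in\Pi_\gamma$. We let $(s',h')\leq(s,h)$ if $s\subseteq s'$, $s'\geq h$ on $[\lh(s),\lh(s'))$, and $h'\geq h$ on $[\lh(s'),\gamma)$. Let $\p^\gamma$ be the iteration of $\q^\gamma$ of length $\gamma^+$ with supports of size less than $\gamma$. Its initial segments are $\p^\gamma_\xi$, and $\eta_\xi\in\Pi_\gamma$ is the generic function added at stage $\xi$. We identify the support of a condition with its domain.

A poset is ${<}\gamma$-\emph{strategically closed} if, for each $\delta<\gamma$, the player who moves at even and limit stages has a strategy for keeping a descending sequence going for $\delta$ steps.

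\begin{lemma}\label{le:basic}
The following hold for $\p^\gamma$ and its initial segments.
\begin{itemize}
\item[(1)] The forcing is ${<}\gamma$-strategically closed.
\item[(2)] For $\delta<\gamma$, call a condition \emph{$\delta$-long} if its stems are check names for sequences of length at least $\delta$. The $\delta$-long conditions are dense.
\item[(3)] Two $0$-long conditions having the same stems on their common domain are compatible. The forcing is $\gamma^+$-cc and has a dense set of size at most $\gamma^+$.
\item[(4)] If $H$ is generic, then $f\leq^*\eta_\xi$ for each $f\in\Pi_\gamma$ in $V[H\restrict\xi]$. The function recording the parities of the values of $\eta_\xi$ meets every dense subset of ${}^{<\gamma}2$ in $V[H\restrict\xi]$.
\end{itemize}
\end{lemma}

\begin{proof}
Below a condition of $\q^\gamma$ whose stem has length at least $\delta$, every descending sequence of length at most $\delta$ has a lower bound, obtained from the union of the stems and the supremum of the side functions beyond it. So $\q^\gamma$ is ${<}\gamma$-strategically closed, and iterations with supports of size less than $\gamma$ inherit this property.

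For~(2), start with $p_0$. Using~(1), choose $p_{n+1}\leq p_n$, increasing ordinals $\delta_n\geq\delta$, and $s^n_\xi\in\Pi_{\delta_n}$ for $\xi\in\dom(p_n)$, so that $p_{n+1}$ forces that $s^n_\xi\subseteq\eta_\xi$ and that the stem of $p_n(\xi)$ is shorter than $\delta_n$. Then $p_{n+1}\restrict\xi$ forces that $s^n_\xi$ lies between the stems of $p_n(\xi)$ and $p_{n+1}(\xi)$. The stems $\bigcup_ns^n_\xi$, with the suprema of the side functions, form a $\delta$-long lower bound.

For~(3), take maxima of side functions to get a common extension. The rest follows by the $\Delta$-system lemma and by counting nice names. Clause~(4) is a direct density argument in $\q^\gamma$, since each $\theta_\varepsilon$ has unboundedly many elements of either parity.
\end{proof}

From now on all conditions are $0$-long. A \emph{trunk} is a function whose domain is a set of fewer than $\gamma$ ordinals and whose values are stems. The trunk $\tr(p)$ of a condition $p$ lists its stems. The \emph{union} of a family of trunks is always taken coordinatewise.

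\begin{lemma}\label{le:bounds}
Let $\alpha<\gamma$ be an infinite cardinal and let $D\subseteq\p^\gamma$ be directed with $|D|\leq\alpha$. Let $t$ be the union of the trunks of the members of $D$. If all stems of $t$ have length at least $\alpha$, then $D$ has a lower bound with trunk $t$.
\end{lemma}

\begin{proof}
For $\xi\in\dom(t)$, let $r(\xi)=(t(\xi),\dot h_\xi)$, where $\dot h_\xi$ names the function that is zero below $\alpha$ and is elsewhere the supremum of the side functions at $\xi$ of the members of $D$. This function is in $\Pi_\gamma$ because $|D|<\theta_\alpha$. We check that $r\restrict\xi\leq p\restrict\xi$ for all $p\in D$, by induction on $\xi$. For the successor step, let $p(\xi)=(s,\dot h)$ and $\lh(s)\leq\varepsilon<\lh(t(\xi))$. Some $p'\leq p$ in $D$ has a stem at $\xi$ longer than $\varepsilon$. Then $p'\restrict\xi$, and hence $r\restrict\xi$, forces $t(\xi)(\varepsilon)\geq\dot h(\varepsilon)$, as required.
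\end{proof}

We next describe a game in which one player builds a sequence of stems, one coordinate at a time, while the other imposes lower bounds at certain coordinates.

\begin{definition}\label{def:game}
A \emph{frame} is a pair $(v,\alpha)$, where $\alpha$ is an uncountable limit cardinal and $v$ is a set of ordinals with $|v|\leq\alpha$. An \emph{array} on it is a function $z:v\to\Pi_\alpha$. A \emph{strategy} on it is a function $\sigma$ assigning an element $\sigma(\xi,y)$ of $\Pi_\alpha$ to each $\xi\in v$ and $y:v\cap\xi\to\Pi_\alpha$.

The frame \emph{fits} a trunk $t$ if $\dom(t)\subseteq v$ and all stems of $t$ have length at most $\alpha$. In that case an array $z$ \emph{obeys} $(t,\sigma)$ if for every $\xi\in\dom(t)$,
$$t(\xi)\subseteq z(\xi)\quad\text{and}\quad z(\xi)\geq\sigma(\xi,z\restrict\xi)\text{ on }[\lh(t(\xi)),\alpha).$$
A set $Z$ of arrays is \emph{avoidable from $t$} if there is a strategy $\sigma$ such that no member of $Z$ obeys $(t,\sigma)$.
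\end{definition}

Nothing is required of $z(\xi)$ when $\xi\notin\dom(t)$. A frame $(v,\alpha)$ carries at most $2^\alpha$ arrays, and $2^\alpha<\theta_\alpha$. If $\alpha<\gamma$, these arrays are trunks. The following lemma turns conditions into strategies.

\begin{lemma}\label{le:strategy}
Let $p\in\p^\gamma$, and let $(v,\alpha)$ be a frame with $v\subseteq\gamma^+$ and $\alpha<\gamma$ that fits $t=\tr(p)\restrict v$. Let $Z$ be a set of arrays on it, and for $z\in Z$ let $q_z$ be a condition with trunk $z$. Then $Z$ is avoidable from $t$ in each of the following cases.
\begin{itemize}
\item[(1)] Every $q_z$ is incompatible with $p$.
\item[(2)] There are $\zeta\in\gamma^+\setminus v$ and $\delta\leq\beta<\gamma$ such that the stem of $p$ at $\zeta$, if there is one, has length at most $\delta$, and no common extension of $p$ and a $q_z$ forces $\eta_\zeta$ to have only even values on $[\delta,\beta)$.
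\end{itemize}
\end{lemma}

\begin{proof}
Case~(1) is the instance of case~(2) with $\delta=\beta$ and $\zeta\notin v\cup\dom(p)$, so we treat~(2). Let $w=v\cup\{\zeta\}$. Add the missing coordinates of $w$ to $p$, with empty stems and zero side functions. Then, for $\xi\in v$ and $\varepsilon\geq\alpha$, replace the value at $\varepsilon$ of the side function at $\xi$ by its supremum with the corresponding values for all the $q_z$. This is possible since $|Z|<\theta_\alpha$. Call the result $p^*\leq p$, and write $p^*(\xi)=(s_\xi,\dot h_\xi)$. The definition of the order gives
\begin{equation}\label{eq:below}
\text{if $r\leq p^*$, $z\in Z$ and $z(\xi)\subseteq\tr(r)(\xi)$ for all $\xi\in v$, then $r\leq q_z$.}
\end{equation}

We define $\sigma$ along an array $z$ by recursion on $\xi\in w$. At the same time we build a descending sequence of $\alpha$-long conditions $r_\xi\in\p^\gamma_{\xi+1}$ with $r_\xi\leq p^*\restrict(\xi+1)$. All choices are made by a fixed well-ordering. At stage $\xi$, take a lower bound of the earlier conditions by Lemma~\ref{le:bounds}, and append the coordinates of $p^*\restrict\xi$ lying above all members of $w\cap\xi$. Extend this to an $\alpha$-long $r'\in\p^\gamma_\xi$ deciding $\dot h_\xi\restrict\max(\alpha,\beta)$, say as $k$. So far only $z\restrict\xi$ has been used.

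If $\xi\in v$, put $\sigma(\xi,z\restrict\xi)=k\restrict\alpha$. This is zero when $\xi\notin\dom(t)$. If $z(\xi)$ violates the requirement of Definition~\ref{def:game}, we stop and define $\sigma$ arbitrarily from then on. Otherwise we obtain $r_\xi$ by appending $(z(\xi),\dot h_\xi)$ to $r'$. If $\xi=\zeta$, we extend $s_\zeta$ to a stem $s$ of length $\max(\alpha,\beta)$ using even values above those of $k$, and append $(s,\dot h_\zeta)$ to $r'$.

Suppose that $z$ obeys $(t,\sigma)$. Then the recursion never stops. A lower bound of the $r_\xi$, followed by the remaining coordinates of $p^*$, is a condition $r\leq p^*$ whose stems extend those of $z$ and which makes $\eta_\zeta$ even on $[\delta,\beta)$. By~(\ref{eq:below}) and the hypothesis, $z\notin Z$.
\end{proof}

Finally we need a preparation. For an inaccessible $\kappa$, let $\rr\subseteq V_\kappa$ be the Easton support iteration of length $\kappa$ that uses $\p^\gamma$ at each inaccessible $\gamma<\kappa$ and is trivial at other stages.

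\begin{lemma}\label{le:preparation}
The forcing $\rr$ preserves cofinalities and \GCH. For inaccessible $\gamma<\kappa$ it factors as $\rr_\gamma*\dot\p^\gamma*\dot\rr_\tail$, where the last factor adds no $\gamma^+$-sequences.
\end{lemma}

\begin{proof}
This is the usual induction for an Easton iteration, using Lemma~\ref{le:basic}. For regular $\delta$, the stages up to and including $\delta$ form a $\delta^+$-cc forcing of size at most $\delta^+$. The remaining stages are ${<}\delta'$-strategically closed, where $\delta'$ is the next nontrivial stage. Preservation of cofinalities follows, and \GCH\ follows by counting names.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Assume \GCH, let $\kappa$ be weakly Ramsey, and let $G\subseteq\rr$ be $V$-generic. We work in $V[G]$, where \GCH\ holds and $\kappa$ is inaccessible. Stems and trunks now refer to $\gamma=\kappa$.

Our forcing will add functions $x_\xi\in\Pi_\kappa$, and its conditions will be statements about them. The \emph{atomic formulas} are the expressions ``$x_\xi(\varepsilon)=i$'', where $\xi$ is an ordinal, $\varepsilon<\kappa$ and $i<\theta_\varepsilon$. \emph{Formulas} are built from these by negations and by disjunctions of length at most $\kappa$. Conjunctions are abbreviations. The \emph{support} $\supp(\varphi)$ is the set of $\xi$ such that $x_\xi$ occurs in $\varphi$. It has size at most $\kappa$.

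\begin{definition}\label{def:control}
For trunks $t$, define $t\rhd\varphi$ by recursion on $\varphi$.
\begin{itemize}
\item[(1)] $t\rhd\text{``}x_\xi(\varepsilon)=i\text{''}$ if $t(\xi)(\varepsilon)$ is defined and equals $i$.
\item[(2)] $t\rhd\bigvee_i\varphi_i$ if $t\rhd\varphi_i$ for some $i$.
\item[(3)] $t\rhd\neg\psi$ if, on every frame $(v,\alpha)$ with $v\subseteq\supp(\psi)$ and $\alpha<\kappa$ that fits $t\restrict\supp(\psi)$, the set of arrays $z$ with $z\rhd\psi$ is avoidable from $t\restrict\supp(\psi)$.
\end{itemize}
A formula $\varphi$ is \emph{possible} if $t\rhd\varphi$ for some trunk $t$.
\end{definition}

By induction, whether $t\rhd\varphi$ depends only on $t\restrict\supp(\varphi)$, and it is unaffected by an order preserving relabeling of the coordinates. The definition has compactness built into it.

\begin{lemma}\label{le:compactness}
Let $\psi_\beta=\bigvee_{i<\beta}\varphi_i$ for $\beta\leq\kappa$. If $t\rhd\neg\psi_\beta$ for all large enough $\beta<\kappa$, then $t\rhd\neg\psi_\kappa$.
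\end{lemma}

\begin{proof}
Take a frame $(v,\alpha)$ as in clause~(3) for $\psi_\kappa$. It carries fewer than $\kappa$ arrays. So for large enough $\beta<\kappa$ we have $v\subseteq\supp(\psi_\beta)$, and every array $z$ on the frame with $z\rhd\psi_\kappa$ has $z\rhd\psi_\beta$. The restrictions of $t$ to $\supp(\psi_\beta)$ and to $\supp(\psi_\kappa)$ then both equal $t\restrict v$, and the strategy given by $t\rhd\neg\psi_\beta$ is as required.
\end{proof}

It is not clear from the definition that the possible formulas respect even the rules of propositional logic. We prove this, along with everything else we need, by moving $\kappa$ many coordinates at a time into the iteration $\p^\kappa$ of a small model.

Suppose that $e$ is an increasing map from an ordinal $\rho$ into the length of that iteration. We read a formula with support contained in $\rho$ as a statement of the forcing language by interpreting $x_\xi$ as $\eta_{e(\xi)}$. For a condition $p$, let $\tr_e(p)=\tr(p)\circ e$, a trunk with domain contained in $\rho$. Say that $p$ \emph{secures} $\varphi$ if $\tr_e(p')\rhd\varphi$ for all $p'\leq p$.

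\begin{theorem}\label{th:representation}
Let $0<\rho<\kappa^+$, and let $\Phi$ be a set of at most $\kappa$ formulas with supports contained in $\rho$, closed under subformulas. Then there are a transitive set $W\models\ZFC+\GCH$ with $V_\kappa^{V[G]},\rho,\Phi\in H_{\kappa^+}^W$ and an increasing $e:\rho\to(\kappa^+)^W$ in $W$ such that forcing with $\p=(\p^\kappa)^W$ over $W$ has the following properties for all $\varphi\in\Phi$.
\begin{itemize}
\item[(a)] If $\dom(t)\subseteq\rho$ and $t\rhd\varphi$, then $\varphi$ is forced by a condition $q$ with $\dom(q)=e[\dom(t)]$ and $\tr_e(q)=t$.
\item[(b)] Every condition forcing $\varphi$ has an extension securing $\varphi$.
\end{itemize}
In particular, $\varphi\in\Phi$ is possible if and only if some condition forces it.
\end{theorem}

\begin{proof}
Fix a surjection $\pi:\kappa\to\rho$. Enumerate as $(t_i,\psi_i)$, for $i<\kappa$, the pairs $(t,\psi)$ such that $\neg\psi\in\Phi$, $\dom(t)\subseteq\supp(\psi)$ and $t\rhd\neg\psi$. Repetitions are allowed, and we may enlarge $\Phi$ so that there is such a pair. Let
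$$u_i=\supp(\psi_i),\qquad S_i=\{z\mid z\text{ is a trunk, }\dom(z)\subseteq u_i\text{ and }z\rhd\psi_i\}.$$
Whenever $\alpha<\kappa$ and $(u_i\cap\pi[\alpha],\alpha)$ is a frame that fits $t_i$, choose a strategy $\sigma_{i,\alpha}$ on it such that no array obeying $(t_i,\sigma_{i,\alpha})$ lies in $S_i$. For other $\alpha$ let $\sigma_{i,\alpha}=\emptyset$.

Apply Lemma~\ref{le:models} to a tuple consisting of all these sequences, $\pi$, $\Phi$, $V_\kappa^{V[G]}$, and the relation $\rhd$ between trunks on $\rho$ and members of $\Phi$. We obtain $j:M\to N$. Let $W=V_{j(\kappa)}^N[G]$, which is the rank initial segment of $N[G]$ at $j(\kappa)$ and satisfies $\ZFC+\GCH$. Since $M[G]$ and $W$ contain $\pi$ and $V_\kappa^{V[G]}$, they contain all trunks on $\rho$, and all frames on subsets of $\rho$ with $\alpha<\kappa$ together with their strategies. By Lemma~\ref{le:preparation} in $N$, we have $j(\rr)\cong\rr*\dot\p*\dot\rr_\tail$.

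First we use $j$ to obtain strategies of height $\kappa$. Let $H*G'$ be any $N[G]$-generic filter for $\p*\dot\rr_\tail$, and lift $j$ to
$$j:M[G]\to N^*=N[G][H][G'].$$
For $\alpha<\kappa$ we have $j(\pi(\alpha))=j(\pi)(\alpha)$. Hence $j\restrict\rho\in N^*$ and $j(\pi)[\kappa]=j[\rho]$. If $y$ is a function on a subset of $\rho$, let $y^j$ be the function sending $j(\xi)$ to $y(\xi)$. Note that $j(t)=t^j$ for every trunk $t$ on $\rho$. In $N^*$, the pair $(j[u_i],\kappa)$ is a frame that fits $t_i^j$. By elementarity, the $\kappa$-th term $\sigma_i^*$ of $j(\la\sigma_{i,\alpha}\mid\alpha<\kappa\ra)$ is a strategy on this frame, and no array of $N^*$ obeying $(t_i^j,\sigma^*_i)$ lies in $j(S_i)$. So $\tau_i(\xi,y)=\sigma_i^*(j(\xi),y^j)$ defines in $N^*$ a strategy on $(u_i,\kappa)$ such that
\begin{equation}\label{eq:avoid}
\text{if an array $y\in N^*$ obeys $(t_i,\tau_i)$, then $y^j\notin j(S_i)$.}
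\end{equation}

The sequence $\vec\tau=\la\tau_i\mid i<\kappa\ra$ is defined in $N^*$ from finitely many elements of $H_{\kappa^+}^{M[G]}$ and their images under $j$. The image of $\dot b_G$ is always named by $j(\dot b)\in N$. Thus a single name in $N[G]$ gives $\vec\tau$ for every choice of $H*G'$. In $N[G][H]$ we have $2^\kappa=\kappa^+$ and the tail forcing adds no $\kappa^+$-sequences, so $\vec\tau\in W[H]$. By the maximal principle, there are a $\p$-name $\dot r\in N[G]$ for a tail condition and a sequence $\la\dot\tau_i\mid i<\kappa\ra\in W$ of $\p$-names such that $\tau_i=(\dot\tau_i)_H$ for all $i$ whenever $\dot r_H\in G'$. Call $H*G'$ \emph{suitable} if $\dot r_H\in G'$. Every $W$-generic $H\subseteq\p$ is the first part of a suitable filter.

The names $\dot\tau_i$ are now fixed, and we define $e$ by recursion in $W$. Suppose that $e\restrict\xi$ is known. For each $i$ with $\xi\in\dom(t_i)$, take a nice $\p$-name $\dot h_{i,\xi}$ for
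$$\dot\tau_i\bigl(\xi,\la\eta_{e(\xi')}\mid\xi'\in u_i\cap\xi\ra\bigr)\in\Pi_\kappa .$$
There are at most $\kappa$ such names, and $\p$ is $\kappa^+$-cc. We can therefore choose $e(\xi)<(\kappa^+)^W$, above the earlier values, so that they are all $\p_{e(\xi)}$-names. Once $e$ is defined, let $q_i$ be the condition with domain $e[\dom(t_i)]$ given by $q_i(e(\xi))=(t_i(\xi),\dot h_{i,\xi})$. Then
\begin{equation}\label{eq:obey}
q_i\text{ forces that }\la\eta_{e(\xi)}\mid\xi\in u_i\ra\text{ obeys }(t_i,\dot\tau_i).
\end{equation}

We prove (a) and (b) together by induction on $\varphi$. For atomic $\varphi$, use zero side functions in~(a), and lengthen the relevant stem in~(b). For a disjunction, (a) is immediate from the induction hypothesis, and for~(b) we first extend the condition to force one of the disjuncts. So let $\varphi=\neg\psi$.

For~(b), suppose that $p$ forces $\neg\psi$. Let $(v,\alpha)$ be a frame as in Definition~\ref{def:control}(3) for the trunk $\tr_e(p)$. For every array $z$ on it with $z\rhd\psi$, clause~(a) for $\psi$ gives a condition with trunk $z\circ e^{-1}$ that forces $\psi$, and so is incompatible with $p$. Apply Lemma~\ref{le:strategy}(1) in $W$ to the frame $(e[v],\alpha)$, and pull the strategy back along $e$. This shows that $\tr_e(p)\rhd\neg\psi$. The same applies to all extensions of $p$, so $p$ secures $\neg\psi$.

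For~(a), suppose that $t\rhd\neg\psi$, and choose $i$ with $(t_i,\psi_i)=(t\restrict\supp(\psi),\psi)$. It is enough to show that $q_i$ forces $\neg\psi$, since the other coordinates of $t$ can then be added with zero side functions. Suppose that it does not. By~(b) for $\psi$, some $p\leq q_i$ secures $\psi$.

Work in $W$. By the $\kappa^+$-cc, closing off in $\omega$ steps gives a set $Q=\{p_l\mid l<\kappa\}\subseteq\p$ with $p_0=p$ and the following property. For all $p',p''\in Q$, $\delta<\kappa$ and $\xi<\rho$, the set $Q$ includes a maximal antichain among the $\delta$-long common extensions of $p'$ and $p''$ that have $e(\xi)$ in their domain. Let
$$z_l=\tr_e(p_l)\restrict u_i,\qquad R=\{(l,m,\delta)\in\kappa^3\mid p_m\leq p_l\text{ and $p_m$ is $\delta$-long}\}.$$
Call $a\subseteq\alpha$ \emph{$\alpha$-rich} if $0\in a$ and, for all $l,l'\in a$ and $\delta<\alpha$, there is $m\in a$ with $(l,m,\delta),(l',m,\delta)\in R$. If $\alpha<\kappa$ is an infinite cardinal and $a$ is $\alpha$-rich, then Lemma~\ref{le:bounds} applies to $\{p_l\mid l\in a\}$. The resulting lower bound extends $p$, which secures $\psi$. Hence, for all infinite cardinals $\alpha<\kappa$,
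\begin{equation}\label{eq:rich}
\text{if $a$ is $\alpha$-rich, then the union of $\{z_l\mid l\in a\}$ belongs to $S_i$.}
\end{equation}
The objects $R$ and $\la z_l\mid l<\kappa\ra$ were built in the target model, but they have hereditary size at most $\kappa$ there. Because $j$ is $\kappa$-powerset preserving, they belong to $M[G]$ by Lemma~\ref{le:models}(1). So~(\ref{eq:rich}) is a true statement of $M[G]$.

Take a suitable $H*G'$ with $p\in H$, and lift $j$ accordingly. Let $y=\la\eta_{e(\xi)}\mid\xi\in u_i\ra$ and $a=\{l<\kappa\mid p_l\in H\}$. By genericity and the choice of $Q$, the set $a$ is $\kappa$-rich and the union of $\{z_l\mid l\in a\}$ is $y$. We have $j(R)\cap\kappa^3=R$ and $j(z_l)=z_l^j$ for $l<\kappa$. So the image of~(\ref{eq:rich}) under $j$, applied with $\alpha=\kappa$, gives $y^j\in j(S_i)$. But $q_i\in H$, so~(\ref{eq:obey}) and~(\ref{eq:avoid}) give $y^j\notin j(S_i)$. This contradiction completes the induction.
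\end{proof}

Given at most $\kappa$ formulas and trunks on arbitrary coordinates, we may collapse the coordinates involved to an ordinal $\rho<\kappa^+$, close the formulas under subformulas and finite Boolean combinations, and apply Theorem~\ref{th:representation}. We call the result a \emph{representation} of the given formulas and trunks, and suppress the relabeling.

For a nonzero ordinal $I$, order the formulas with support contained in $I$ by letting $\varphi\leq\psi$ if $\varphi\wedge\neg\psi$ is not possible. Let $\B_I$ be the quotient that identifies $\varphi$ and $\psi$ when $\varphi\leq\psi\leq\varphi$, and let $[\varphi]$ be the class of $\varphi$.

\begin{theorem}\label{th:algebra}
The relation $\leq$ is a preorder, and $\B_I$ is a complete Boolean algebra in which negations and disjunctions of formulas give complements and suprema. We have $[\varphi]\neq0$ if and only if $\varphi$ is possible. The algebra is $\kappa^+$-cc and adds no sequences of ordinals of length less than $\kappa$.
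\end{theorem}

\begin{proof}
In any representation of $\varphi$ and $\psi$, we have $\varphi\leq\psi$ exactly when every condition forces $\varphi\to\psi$. Each instance of transitivity, of a Boolean algebra axiom, or of the assertion that $\bigvee_i\varphi_i$ is the least upper bound of the $\varphi_i$ involves at most $\kappa$ formulas. So it can be checked in a single representation, where it is clear. In the same way $[\varphi]=0$ exactly when $\varphi$ is not possible, and $0\neq1$.

Suppose that $t_i\rhd\varphi_i$ for $i<\kappa^+$. By the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$, there are $i\neq l$ such that $t_i$ and $t_l$ agree on their common domain. In a representation of these two trunks and formulas, the conditions given by Theorem~\ref{th:representation}(a) are compatible by Lemma~\ref{le:basic}(3). Hence $\varphi_i\wedge\varphi_l$ is possible. So $\B_I$ is $\kappa^+$-cc, and since it has suprema of sets of size $\kappa$, it is complete.

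Finally, for $\delta<\kappa$, consider two formulas of the form
$$\bigwedge_{l<\delta}\ \bigvee_{i<\kappa}\varphi_{l,i}\qquad\text{and}\qquad\bigvee_{g\in{}^\delta\kappa}\ \bigwedge_{l<\delta}\varphi_{l,g(l)}.$$
In a representation they are forced to be equivalent, because $\p$ adds no $\delta$-sequences to $W$. So they have the same class. Thus $\B_I$ is $(\delta,\kappa)$-distributive, and by the chain condition it adds no $\delta$-sequences of ordinals.
\end{proof}

Let $K\subseteq\B_I$ be $V[G]$-generic. For $\xi<I$, let $x_\xi(\varepsilon)=i$ if the class of the corresponding atomic formula is in $K$. For fixed $\xi$ and $\varepsilon$ these classes partition $1$, as a representation shows, so $x_\xi\in\Pi_\kappa$. By induction, a formula is true of $\la x_\xi\mid\xi<I\ra$ if and only if its class is in $K$. Let $c_\xi\in{}^\kappa2$ record the parities of the values of $x_\xi$.

For each name $\dot f$ for an element of ${}^\kappa\kappa$, choose formulas $\varphi_{\delta,i}$ whose classes are the Boolean values of ``$\dot f(\delta)=i$''. Let $\supp(\dot f)$ be the union of their supports, a set of size at most $\kappa$. Using an enumeration of ${}^{<\kappa}2$ in $V[G]$, we also regard elements of ${}^\kappa\kappa$ as codes for subsets of ${}^{<\kappa}2$.

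\begin{theorem}\label{th:generic}
Let $\dot f$ be a $\B_I$-name for an element of ${}^\kappa\kappa$, let $f=\dot f_K$, and let $\zeta<I$.
\begin{itemize}
\item[(1)] If $\supp(\dot f)\subseteq\zeta$ and $f\in\Pi_\kappa$, then $f\leq^*x_\zeta$.
\item[(2)] If $\supp(\dot f)\subseteq\zeta$ and $f$ codes a dense subset of ${}^{<\kappa}2$, then $c_\zeta$ meets this set.
\item[(3)] Let $d_\zeta(\delta)$ be the least $\varepsilon\geq\delta$ such that $x_\zeta(\varepsilon)$ is odd. If $\zeta\notin\supp(\dot f)$, then $d_\zeta\not\leq^*f$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\supp(\dot f)\subseteq\zeta$. Consider the assertion that if the truth values of the $\varphi_{\delta,i}$ define a member of $\Pi_\kappa$, then it is $\leq^*x_\zeta$, and if they define a code for a dense set, then $c_\zeta$ meets that set. All its quantifiers range over sets of size $\kappa$ in $V[G]$, so it is expressed by a formula $\chi$. In a representation of $\chi$ with generic filter $H$, the truth values of the $\varphi_{\delta,i}$ are computed in $W[H\restrict e(\zeta)]$. By Lemma~\ref{le:basic}(4), no condition forces $\neg\chi$. Hence $[\chi]=1$, which proves (1) and~(2). Applied to dense sets in $V[G]$, whose codes have names with empty support, this also shows that $d_\zeta$ is well defined.

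If (3) fails, there are a possible formula $\chi$ and $\delta_0<\kappa$ such that $[\chi]$ forces $d_\zeta(\delta)\leq\dot f(\delta)$ for all $\delta\geq\delta_0$. Take $t\rhd\chi$, and fix $\delta\geq\delta_0$ with $\delta\geq\lh(t(\zeta))$ if $\zeta\in\dom(t)$. For $\beta\leq\kappa$ let $\psi_\beta=\bigvee_{i<\beta}\varphi_{\delta,i}$. We claim that $t\rhd\neg\psi_\beta$ whenever $\delta<\beta<\kappa$.

Let $\chi_\beta$ say that $x_\zeta$ has only even values on $[\delta,\beta)$. Together, $\chi_\beta$ and $\psi_\beta$ imply $f(\delta)<\beta\leq d_\zeta(\delta)$. So $\chi\wedge\chi_\beta\wedge\psi_\beta$ has class $0$ and is not possible. Pass to a representation of this formula and $t$, and let $p$ be the condition given by Theorem~\ref{th:representation}(a) for $t\rhd\chi$. Let $(v,\alpha)$ be a frame as in Definition~\ref{def:control}(3) for $t$ and $\psi_\beta$. Then $\zeta\notin v$, since $v\subseteq\supp(\dot f)$. For each array $z\rhd\psi_\beta$ on this frame there is a condition $q_z$ with trunk $z\circ e^{-1}$ forcing $\psi_\beta$. No common extension of $p$ and $q_z$ forces $\chi_\beta$. So Lemma~\ref{le:strategy}(2), applied in $W$ with the coordinate $e(\zeta)$, shows that the set of these arrays is avoidable from $t\restrict\supp(\psi_\beta)$. This proves the claim.

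By Lemma~\ref{le:compactness}, $t\rhd\neg\psi_\kappa$. So $\neg\psi_\kappa$ is possible, and its class is a nonzero condition forcing that $\dot f(\delta)$ has no value, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $I$ be the ordinal sum $\mu+\nu$, which has size $\mu$ and cofinality $\nu$, and consider $V[G][K]$. By Lemma~\ref{le:preparation} and Theorem~\ref{th:algebra}, cofinalities are preserved and $\kappa$ is inaccessible. The algebra $\B_I$ is $\kappa^+$-cc and has size at most $\mu^\kappa=\mu$ in $V[G]$, so $2^\kappa\leq\mu$ in $V[G][K]$. Choose a name for each member of ${}^\kappa\kappa$, so that we can speak of its support.

Every support omits some $\zeta<\kappa^+$. By Theorem~\ref{th:generic}(3), the family $\{d_\zeta\mid\zeta<\kappa^+\}$ is unbounded, and so $\bb_\kappa=\kappa^+$. Likewise, given fewer than $\mu$ functions, some $\zeta<I$ lies outside all their supports, and none of them dominates $d_\zeta$. So $\dd_\kappa=2^\kappa=\mu$.

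Divide $\kappa$ into consecutive intervals $J_\varepsilon$ of order type $\theta_\varepsilon$, for $\varepsilon<\kappa$. For $c\in{}^\kappa2$, let $\hat c(\varepsilon)<\theta_\varepsilon$ be the position within $J_\varepsilon$ of the first point where $c$ takes the value $1$, or $0$ if there is no such point. For $y\in\Pi_\kappa$ and $\delta<\kappa$, the set of $c$ with $\hat c\leq y$ on $[\delta,\kappa)$ is nowhere dense, because any initial segment can be extended to make $\hat c(\varepsilon)>y(\varepsilon)$ for some large $\varepsilon$. Hence each set
$$X_\zeta=\{c\in{}^\kappa2\mid\hat c\leq^*x_\zeta\}$$
is meager.

Let $C$ be a cofinal subset of $I$ of size $\nu$. Since $\nu>\kappa$ is regular, the supports of fewer than $\nu$ functions are all contained in a single $\zeta\in C$. By Theorem~\ref{th:generic}(1), every subset of ${}^\kappa2$ of size less than $\nu$ is contained in some $X_\zeta$ with $\zeta\in C$. Therefore $\non(\M_\kappa)\geq\nu$ and $\cov(\M_\kappa)\leq\nu$.

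To avoid a meager set, it suffices to meet $\kappa$ many suitable dense subsets of ${}^{<\kappa}2$. So by Theorem~\ref{th:generic}(2), for any family of fewer than $\nu$ meager sets, some $c_\zeta$ with $\zeta\in C$ lies in none of them. Therefore $\cov(\M_\kappa)\geq\nu$. In particular $\{c_\zeta\mid\zeta\in C\}$ is not meager, and $\non(\M_\kappa)\leq\nu$.
\end{proof}

\end{document}
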